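\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\kk}{{\mathbf k}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\numberwithin{equation}{section}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[A Converse to Poncelet's Porism]{A Converse to Poncelet's Porism for Algebraic Curves and Numerical Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

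\begin{abstract}
Poncelet's porism says that one closed polygon between two nested ellipses forces a continuum of them, and Jacobi explained this with elliptic functions. We prove that for algebraic curves there is no other explanation. In a one-parameter family with nonconstant rotation number, the porism holds only if an algebraic change of variable turns the Poncelet map into a translation of an elliptic curve or a rotation of the sphere. We also prove that a numerical range of a matrix, with nonempty interior, obeys the porism for an interval of concentric circles only if it is an ellipse.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $K$ and $Q$ be closed convex plane curves with $K$ strictly inside $Q$. From a point of $Q$, follow the line that touches $K$ and has $K$ on its left until it meets $Q$ again. This defines a homeomorphism, $T$, of $Q$, the \emph{Poncelet map}. Its periodic orbits are the closed polygons, possibly star shaped, inscribed in $Q$ and circumscribed about $K$. We say that a circle homeomorphism \emph{obeys the porism} if it either has no periodic point or has finite order. The subject begins with the theorem Poncelet \cite{Pon} found in 1813.

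\begin{known}[Poncelet]\label{TA}
If $K$ and $Q$ are ellipses, then $T$ obeys the porism.
\end{known}

In 1828, Jacobi \cite{Jac} treated the case of two circles with elliptic functions. The modern form of his idea is due to Griffiths and Harris \cite{GH}.

\begin{known}[Jacobi, Griffiths--Harris]\label{TB}
For conics in general position, the pairs consisting of a point of $Q$ and a tangent to $K$ through that point form an elliptic curve, on which $T$ acts as a translation.
\end{known}

Theorem \ref{TA} follows because a translation with one periodic point has finite order.

Curves of higher degree enter through matrix theory. Let $N(A)$ be the numerical range of a matrix $A$, and let $S_n$ be the class of completely non-unitary contractions of $\bbC^n$ with defect index one. Gau--Wu \cite{GW} and Mirman \cite{Mir} proved the following.

\begin{known}[Gau--Wu, Mirman]\label{TC}
If $A\in S_n$, $K=\partial N(A)$ and $Q=\partial\bbD$, then $T^{n+1}$ is the identity.
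\end{known}

The connection with Blaschke products is the subject of the book \cite{DGSV}. Mart\'inez-Finkelshtein, Simanek and Simon \cite{MSS} derived the theory from orthogonal polynomials on the unit circle, and they point out in \cite[Section 12]{MSS} that Theorem \ref{TC} is not the kind of statement that Poncelet made. Indeed, it provides particular pairs of curves for which every polygon closes. Theorem \ref{TA} says that, as the ellipses are moved, \emph{each} time that one polygon closes, all of them do.

This suggests two questions. Which families of algebraic curves obey the porism? And does a numerical range keep its closure property when the circle around it is enlarged? We answer both. The first answer is that Jacobi's mechanism is the only one, and the second is that only ellipses do.

The earlier work we know of goes in three directions. Individual curves whose Poncelet map has finite order are plentiful: Hunziker, Mart\'inez-Finkelshtein, Poe and Simanek \cite{HMPS} characterize the complete Poncelet curves of minimal class, and Hungerb\"uhler--Wasem \cite{HW} construct further examples. Cima, Gasull and Ma\~nosa \cite{CGM} show by example that the Poncelet map of two algebraic ovals need not be conjugate to a rotation. Next, there is a theory of algebraic correspondences whose orbits under \emph{all} branches are finite; see Fried \cite{Fri}, Bella\"iche \cite{Bel} and, more recently, \cite{Buc,PS}. Finally, rigidity theorems for billiards \cite{Tab,BM,GS} start from a polynomial first integral. We assume neither an invariant density nor anything about the complex branches of $T$. The difficulty is that a curve of class three or more has several tangents through each point, so $T$ is only one branch of a multivalued function whose iterates may have exponentially many values.

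Section \ref{s2} collects background and Section \ref{s3} states the results. In Section \ref{s4}, we show that the porism allows one to linearize $T$ analytically in the parameter, straight through the resonances. Section \ref{s5} is algebraic: it finds a function along a polygon whose present value is determined by its values in the far past and the far future. In Section \ref{s6}, we use this to continue that function to the whole plane, and in Section \ref{s7} we identify it as an elliptic or trigonometric function. Section \ref{s8} treats numerical ranges, and Section \ref{s9} has two open questions.

\section{Circle Maps and Function Fields in Brief}\label{s2}

Let $I\subset\bbR$ be an open interval. An \emph{analytic family} is a real analytic map $(z,t)\mapsto T_t(z)$ from $\partial\bbD\times I$ to $\partial\bbD$ for which each $T_t$ is an orientation preserving diffeomorphism. We also write $T_t$ for a lift to $\bbR$ under $z=e^{2\pi ix}$, chosen continuously in $t$, and $\rho(t)$ for its rotation number.

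We use the standard facts about $\rho$ \cite[Chapter 11]{KH}. It is continuous, and it is rational exactly when there is a periodic point. If $T$ has finite order and $\rho=p/q$, then $T^q(x)=x+p$. If $T<\tilde T$ everywhere, and $T$ has finite order or irrational rotation number, then $\rho(T)<\rho(\tilde T)$. We also need two deeper results.

\begin{theorem}[Herman \cite{Her}, Yoccoz \cite{Yoc}]\label{T2.1}
A real analytic circle diffeomorphism with Diophantine rotation number is real analytically conjugate to a rotation.
\end{theorem}

\begin{theorem}[Levi; see \cite{Siu}]\label{T2.2}
Let $\Delta\subset\bbC$ be a disk, $\Sigma\subset\Delta$ a smaller disk and $0<a<b$. A meromorphic function on
\[
(\{a<|u|<b\}\times\Delta)\cup(\{|u|<b\}\times\Sigma)
\]
extends meromorphically to $\{|u|<b\}\times\Delta$.
\end{theorem}

We call an analytic family \emph{algebraic} if $P(z,T_t(z);t)=0$ for some nonzero polynomial $P$ in two variables whose coefficients are complex valued real analytic functions of $t$. Nested algebraic ovals of positive curvature that depend analytically on $t$ give such a family, if the points of the outer oval are labeled by their direction from an interior point.

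Let $\calM$ be the field of quotients of complex valued real analytic functions on $\partial\bbD\times I$, and let $\kk$ be the subfield of functions of $t$ alone. The formula
\begin{equation}\label{2.1}
(\sigma f)(z,t)=f(T_t(z),t)
\end{equation}
defines an automorphism of $\calM$ fixing $\kk$. We write $f_j=\sigma^jf$. For an algebraic family, the field
\[
\calK=\kk(z_j:j\in\bbZ)
\]
has transcendence degree one over $\kk$.

An element of $\calM$ that is algebraic over $\kk$ takes finitely many values on a generic circle, so it belongs to $\kk$. Therefore a finitely generated field $F$ with $\kk\subsetneq F\subset\calK$ is the function field of a geometrically irreducible curve over $\kk$. The Bertini--Noether theorem \cite{FJ} and generic smoothness give the following \emph{specialization principle}. Outside a discrete set of $t$, this curve becomes a holomorphic family of compact Riemann surfaces of the same genus, and the function field of the fiber over $t$ is generated by the restrictions of the generators of $F$. An inclusion of two such fields becomes a holomorphic family of maps of the same degree. Here and below, discrete means having no accumulation point in $I$.

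\section{Main Results}\label{s3}

We say that a circle map $T$ has \emph{Jacobi form of degree at most $m$} if there is a nonconstant real analytic map $\beta:\partial\bbD\to E$ with
\begin{equation}\label{3.1}
\beta\circ T=\gamma\circ\beta,
\end{equation}
where
\begin{enumerate}
\item[(i)] either $E$ is an elliptic curve and $\gamma$ is a translation, or $E=\bbP^1$ and $\gamma(w)=\lambda w$ with $|\lambda|=1$;
\item[(ii)] the graph of $\beta$ lies on an algebraic curve in $\bbP^1\times E$ whose two projections have degree at most $m$.
\end{enumerate}

\begin{main}\label{T1}
Let $\{T_t\}_{t\in I}$ be an algebraic family whose rotation number is not constant. The following are equivalent.
\begin{enumerate}
\item[(a)] $T_t$ obeys the porism for all $t$ outside a discrete set.
\item[(b)] There is an $m$ so that, for all $t$ outside a discrete set, $T_t$ has Jacobi form of degree at most $m$.
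\end{enumerate}
\end{main}

\begin{remarks}
1. The interval $I$ may be as short as we like, and $m$ does not depend on the number of sides of the polygons.

2. One cannot conclude that the curves are conics. Let $B(z)=z(z-a)/(1-\bar az)$ with $0<|a|<1$, and define $T_t$ near the identity by $B(T_t(z))=e^{it}B(z)$. For small $t>0$, the chords from $z$ to $T_t(z)$ envelop a convex algebraic curve, since their support function is $C^2$-close to $1$. This family has Jacobi form with $\beta=B$, and its invariant density is $|B'|$. For an ellipse in $\bbD$, the inverse square of the invariant density is a trigonometric polynomial \cite{King}, and $|B'|^{-2}$ is not one. So when $t/\pi$ is irrational, the curve is not an ellipse.
\end{remarks}

When a numerical range is held fixed and the circle grows, such examples disappear.

\begin{main}\label{T2}
Let $A$ be a square matrix for which $N(A)$ has nonempty interior, and let $z_*\in\bbC$. Let $I_0$ be an open interval of radii $R$ for which the circle $|z-z_*|=R$ strictly surrounds $N(A)$. Then the Poncelet maps of these circles and $\partial N(A)$ all obey the porism if and only if $\partial N(A)$ is an ellipse.
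\end{main}

No smoothness of $\partial N(A)$ is assumed. In particular, if $A\in S_n$, $n\ge2$, and $N(A)$ is not an ellipse, then there are radii arbitrarily close to $1$ for which some polygons close and others do not.

Both proofs begin with a result that has nothing to do with algebraic curves.

\begin{main}\label{T3}
Suppose that an analytic family obeys the porism on an interval on which $\rho$ is not constant. Then on some subinterval, $\tau=\rho(t)$ is an analytic coordinate, and there is a real analytic function $x(u,\tau)$ with $x(u+1,\tau)=x(u,\tau)+1$, $\partial_ux>0$ and
\begin{equation}\label{3.2}
T_t(x(u,\tau))=x(u+\tau,\tau).
\end{equation}
\end{main}

The point is that $x$ is analytic in both variables, including at rational $\tau$. Theorem \ref{T3} is proven in Section \ref{s4}, Theorem \ref{T1} in Sections \ref{s5}--\ref{s7} and Theorem \ref{T2} in Section \ref{s8}.

\section{Linearizing Through the Resonances}\label{s4}

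We follow the Newton iteration of Arnold \cite{Arn}. The principle that a curve of periodic points makes resonant Fourier coefficients small goes back to Poincar\'e, and it is central to the work on billiards in \cite{ADK}. Here it lets us divide by the small divisors even where they vanish. First we make the family very close to a family of rotations.

\begin{lemma}\label{L4.1}
Under the hypotheses of Theorem \ref{T3}, there are a real number $\alpha$ and an analytic coordinate $a$ on a subinterval so that, near $a=\alpha$, the family is analytically conjugate to
\begin{equation}\label{4.1}
g_a(\xi)=\xi+a+\varphi(\xi,a),\qquad |\varphi(\xi,a)|\le C|a-\alpha|^{17}.
\end{equation}
The bound holds in a complex neighborhood of $(\bbR/\bbZ)\times\{\alpha\}$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=\rho(t_1)$ is Diophantine. By Theorem \ref{T2.1}, we may assume that $T_{t_1}(\xi)=\xi+\alpha$. For a periodic analytic $f$ of mean zero, the equation $\psi(\xi+\alpha)-\psi(\xi)=f(\xi)$ has a periodic analytic solution. So successive conjugations by maps $\xi+(t-t_1)^j\psi(\xi)$, $j=1,\dots,16$, bring the family to the form $\xi+a(t)+O(|t-t_1|^{17})$ with $a$ a polynomial. In particular, $\rho$ is differentiable at $t_1$ and $\rho'(t_1)=a'(t_1)$.

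The set where $\rho'$ exists and vanishes is mapped by $\rho$ to a null set. The Diophantine values of $\rho$ have positive measure. Thus we can choose $t_1$ with $a'(t_1)\ne0$.
\end{proof}

The iteration takes place on the domains
\begin{align*}
V_r&=\{(\xi,a)\in\bbC^2: |a-\alpha|<r,\ |\Ima\xi|<r\},\\
U_r&=\{(\xi,a)\in V_r: |\Ima(\xi+a)|<r\}.
\end{align*}
Call $\varphi$ \emph{admissible} on $U_r$ if it is holomorphic there, has period $1$ in $\xi$, is real at real points, and $g_a(\xi)=\xi+a+\varphi(\xi,a)$ obeys the porism for all $a\in(\alpha-r,\alpha+r)$.

\begin{lemma}\label{L4.2}
There is an absolute constant $c>0$ with the following property. Let $0<10\delta<r\le1/2$, and let $\varphi$ be admissible on $U_r$ with $|\varphi|\le\varepsilon\le c\delta^{16}$. Then there are a change of variable $h(\xi)=\xi+\psi(\xi,a)$, with $\psi$ periodic and $|\psi|\le\varepsilon^{3/4}$ on $V_{r-3\delta}$, and a change of parameter $a'$ with $|a'-a|\le\varepsilon$, both holomorphic and real at real points, so that
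\[
h^{-1}\circ g_a\circ h(\xi)=\xi+a'+\tilde\varphi(\xi,a'),
\]
where $\tilde\varphi$ is admissible on $U_{r-5\delta}$ and $|\tilde\varphi|\le\varepsilon^{3/2}$.
\end{lemma}

\begin{proof}
All implied constants are absolute. Put $L=\lceil\varepsilon^{-1/8}\rceil$ and $M_n(a)=\max(1,|e^{2\pi ina}|)$. Write $\varphi=\sum\varphi_n(a)e^{2\pi in\xi}$. Shifting contours in $U_r$ gives
\begin{equation}\label{4.2}
|\varphi_n(a)|\le\varepsilon e^{-2\pi|n|r}M_n(a).
\end{equation}

\emph{The resonant values are small.} Let $0<|n|\le L$, and let $a_0\in n^{-1}\bbZ$ obey $|a_0-\alpha|<r-\delta$. Let $q$ be the denominator of $a_0$. For real $a$, the rotation number of $g_a$ is within $\varepsilon$ of $a$. So it equals $a_0$ for some real $a$ with $|a-a_0|\le\varepsilon$, and the porism gives $g_a^q(\xi)=\xi+qa_0$. For $|\Ima\xi|\le r-2\delta$ and $j\le q$, we have $g_a^j(\xi)=\xi+ja_0+O(q\varepsilon)$. The identity therefore persists on this strip, and Cauchy estimates give
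\[
0=q(a-a_0)+\sum_{j=0}^{q-1}\varphi(g_a^j(\xi),a)
=q(a-a_0)+\sum_{j=0}^{q-1}\varphi(\xi+ja_0,a_0)+O(q^2\varepsilon^2/\delta).
\]
Taking the $n$th Fourier coefficient, we find
\begin{equation}\label{4.3}
|\varphi_n(a_0)|\le CL\varepsilon^2\delta^{-1}e^{-2\pi|n|(r-2\delta)}.
\end{equation}

\emph{Division.} Summing over the at most $2L$ points $a_0$ just considered, set
\[
e_n(a)=\sum_{a_0}\varphi_n(a_0)\,\frac{e^{2\pi ina}-1}{2\pi in(a-a_0)},\qquad
\psi_n(a)=\frac{\varphi_n(a)-e_n(a)}{e^{2\pi ina}-1}.
\]
The fraction in $e_n$ equals $\int_0^1e^{2\pi ins(a-a_0)}\,ds$. It is $1$ at $a_0$, vanishes at the other points of $n^{-1}\bbZ$, and is bounded by $M_n(a)$. Thus $\psi_n$ is holomorphic for $|a-\alpha|<r-\delta$, and
\begin{equation}\label{4.4}
|e_n(a)|\le CL^2\varepsilon^2\delta^{-1}e^{-2\pi|n|(r-2\delta)}M_n(a).
\end{equation}
There is an $r'\in(r-2\delta,r-\delta)$ for which both numbers $n(\alpha\pm r')$ are at distance at least $\delta/10$ from $\bbZ$. On the circle $|a-\alpha|=r'$, we then have $|e^{2\pi ina}-1|\ge\delta M_n(a)/C$. By \eqref{4.2}, \eqref{4.4} and the maximum principle,
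\[
|\psi_n(a)|\le C\varepsilon\delta^{-1}e^{-2\pi|n|(r-2\delta)}\qquad(|a-\alpha|\le r-2\delta).
\]

\emph{Conjugation.} Let $\psi=\sum_{0<|n|\le L}\psi_n(a)e^{2\pi in\xi}$ and $a'=a+\varphi_0(a)$. Then $\psi$ is real at real points, and $|\psi|\le C\varepsilon\delta^{-2}\le\varepsilon^{3/4}$ on $V_{r-3\delta}$. The shape of $U_{r-3\delta}$ is such that $|e^{2\pi in\xi}|M_n(a)\le e^{2\pi|n|(r-3\delta)}$ there. So on that set, \eqref{4.2} and \eqref{4.4} give
\[
\varphi(\xi,a)-\varphi_0(a)-\psi(\xi+a,a)+\psi(\xi,a)
=O\bigl(L^2\varepsilon^2\delta^{-2}+\varepsilon\delta^{-1}e^{-2\pi L\delta}\bigr).
\]
By Cauchy estimates, $g_a(h(\xi))-h(\xi+a')$ differs from the left side by $O(\varepsilon^2\delta^{-3})$ on $U_{r-4\delta}$. Also, $h$ and $a\mapsto a'$ are invertible on the smaller domains, with derivatives close to $1$. Hence
\[
|\tilde\varphi|\le C\bigl(L^2\varepsilon^2\delta^{-3}+\varepsilon\delta^{-1}e^{-2\pi L\delta}\bigr)\le\varepsilon^{3/2}
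\]
on $U_{r-5\delta}$, if $c$ is small. The porism is preserved by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Start from \eqref{4.1} on $U_r$, with $\varepsilon_0=Cr^{17}$. Put $\delta_j=2^{-j}r/100$ and $\varepsilon_{j+1}=\varepsilon_j^{3/2}$. If $r$ is small, then $\varepsilon_j\le c\delta_j^{16}$ for all $j$, so Lemma \ref{L4.2} can be applied indefinitely. The total loss in $r$ is $r/10$, and $\sum\varepsilon_j^{3/4}/\delta_j$ is small. The composed changes of variable and parameter thus converge on $V_{r/2}$ to holomorphic ones, with derivatives close to $1$. They conjugate the family to $u\mapsto u+\tau$.
\end{proof}

\section{Recovering the Present from the Far Past and the Far Future}\label{s5}

A vertex of a polygon need not be determined by distant vertices. In the example following Theorem \ref{T1}, each vertex $z$ can be replaced, independently of the others, by the second point with the same value of $B$. The function $B(z)$ is free of this ambiguity. The next result says that such a function always exists. It is a form of a theorem of Chatzidakis--Hrushovski \cite{CH} on difference fields, which parallels the theory of tidy subgroups of Willis \cite{Wil}. We include a proof of the version that we need.

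\begin{proposition}\label{P5.1}
For any algebraic family, there are $y\in\calK\setminus\kk$ and $J\ge0$ so that
\begin{equation}\label{5.1}
y\in\kk\bigl(y_j: N\le|j|\le N+J\bigr)\qquad\text{for every }N\ge1.
\end{equation}
\end{proposition}

\begin{proof}
For $y\in\calK\setminus\kk$, let $F[a,b]=\kk(y_j:a\le j\le b)$, with infinite endpoints allowed. The degrees $[F[0,n+1]:F[0,n]]$ are finite and nonincreasing in $n$. Let $\ell(y)$ be their eventual value. Choose $y$ so that $\ell=\ell(y)$ is minimal, and choose $J$ so that these degrees equal $\ell$ for $n\ge J$. Put $W_j=F[j,j+J]$.

If $a\le j$ and $b\ge j+J$, then
\[
[F[a,b]:F[a,j+J]]=\ell^{\,b-j-J}=[F[j,b]:W_j].
\]
So $F(-\infty,j+J]$ and $F[j,\infty)$ are linearly disjoint over $W_j$. For $m,n\ge1$, define
\[
M_{m,n}=F(-\infty,-m+J]\cdot F[n,\infty),\qquad d(m,n)=[M_{m,n}W_0:M_{m,n}].
\]
Clearly, $d$ is nondecreasing in each variable. Let $\mu_n=[W_0W_n:W_0]$. Linear disjointness over $W_{-m}$ and $W_n$, and then over $W_0$, gives
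\begin{equation}\label{5.2}
d(m,n)=[W_{-m}W_0W_n:W_{-m}W_n]=\frac{\mu_m\mu_n}{\mu_{m+n}}.
\end{equation}
Since $d(m,1)\le[W_0W_1:W_1]$, the sequence $d(m,1)$ is eventually constant. By \eqref{5.2}, $\mu_m$ is eventually a geometric progression, and so $d$ is bounded. If $d\equiv1$, then \eqref{5.2} with $m=N+J$ and $n=N$ is \eqref{5.1}.

Otherwise, $y_i\notin M_{m,m}$ for some $m$ and some $0\le i\le J$. As $n$ grows, the minimal polynomial of $y_i$ over $M_{n,n}$ has nondecreasing and bounded degree. It is therefore eventually independent of $n$, and its coefficients lie in $M=\bigcap_nM_{n,n}$. Since $y_i\notin\kk$, one of these coefficients, $y'$, is not in $\kk$. Fix $C$ with $y'\in F[-C,C]$.

The field $M$ is $\sigma$-invariant, so it contains every $y'_j$. Shifting the relation $y_i\notin M_{m,m}$ shows that $y_j\notin M(y_l:l\le j-m)$ for every $j$. So when $y_0,y_m,y_{2m},\dots$ are adjoined in turn to $\kk(y'_0,\dots,y'_n)$, each step has degree at least two. Thus
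\[
[F[-C,n+C]:\kk(y'_0,\dots,y'_n)]\ge2^{n/m}.
\]
On the other hand, $[F[-C,n+C]:\kk(y'_0)]=O(\ell^n)$. It follows that $\ell(y')\le2^{-1/m}\ell$, which contradicts minimality.
\end{proof}

\section{Continuation to the Whole Plane}\label{s6}

In this section and the next, the family is algebraic, it obeys the porism on an interval on which $\rho$ is not constant, and $y\in\calK\setminus\kk$ obeys \eqref{5.1}. We use the coordinates $(u,\tau)$ of Theorem \ref{T3}. Then $y$ is meromorphic in a complex neighborhood of the product of $\bbR/\bbZ$ with an interval, and
\[
y_j(u,\tau)=y(u+j\tau,\tau).
\]

Let $G(y_0,y_1;\tau)=0$ be the irreducible equation of $y_0,y_1$ over $\kk$. Let $Z$ and $Z'$ be the curves with function fields $\kk(y_0,y_1)$ and $\kk(y_0,y_1,y_2)$. We call $\tau_0=p/q$ \emph{regular} if $y(\cdot,\tau_0)$ is defined and nonconstant, $G$ is holomorphic at $\tau_0$ and remains irreducible there, and the specialization principle applies at $\tau_0$ to $Z$, $Z'$ and their projections. This excludes only a discrete set.

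Fix a regular $\tau_0$. At $\tau=\tau_0$, we have $y_q=y_0$, and $y_0,\dots,y_{q-1}$ generate the function field of a compact Riemann surface $X$. They define a holomorphic map $\phi$ from a strip about the real $u$-axis to $X$. Translation by $\tau_0$ induces an automorphism of $X$. Our goal is the following.

\begin{proposition}\label{P6.1}
The function $y$ continues meromorphically to a neighborhood of $(\bbC/\bbZ)\times\{\tau_0\}$. The map $\phi$ identifies $X$ with $\bbC/\Lambda$ for a lattice $\Lambda\supset\bbZ$, or with the two point compactification of $\bbC/\Lambda$ for a cyclic group $\Lambda\supset\bbZ$. In particular, $X$ has genus at most one.
\end{proposition}

\begin{lemma}\label{L6.2}
There is a meromorphic differential $\omega$ on $X$ with $\phi^*\omega=du$.
\end{lemma}

\begin{proof}
At $\tau=\tau_0$, put $\eta_j=\partial_\tau y_j/\partial_uy_j$. Then $\eta_j(u)=j+\eta_0(u+j\tau_0)$, so $\eta_q-\eta_0=q$. Differentiating $G(y_j,y_{j+1};\tau)=0$ in $u$ and in $\tau$ gives
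\[
\eta_{j+1}-\eta_j=-\frac{G_\tau(y_j,y_{j+1})}{G_2(y_j,y_{j+1})\,\partial_uy_{j+1}},
\]
where $G_i$ is the derivative in the $i$th argument. Summing over $j$,
\[
\partial_uy_0=-\frac1q\sum_{j=0}^{q-1}\frac{G_\tau(y_j,y_{j+1})}{G_2(y_j,y_{j+1})}\,\frac{dy_0}{dy_{j+1}}.
\]
The right side is a nonzero meromorphic function $f$ on $X$. Take $\omega=dy_0/f$.
\end{proof}

Call a point of $X$ \emph{ordinary} if $\omega$ and $dy_0$ are finite and nonzero there, all $y_j$ are finite, and $G_1$ and $G_2$ are nonzero at all the pairs $(y_j,y_{j+1})$. Only finitely many points are not ordinary. Near an ordinary point, the implicit function theorem gives $y_{j+1}$ as a holomorphic function of $(y_j,\tau)$. Composing $q$ of these functions, we get a map $F(\cdot,\tau)$ that is the identity at $\tau_0$.

Put $s=q(\tau-\tau_0)$, so that $q\tau=p+s$. Suppose that $\phi(u_0)$ is ordinary and that $y$ is holomorphic at all the points $(u_0+j\tau_0,\tau_0)$. Then near $(u_0,\tau_0)$,
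\begin{equation}\label{6.1}
y(u+s,\tau)=F(y(u,\tau),\tau).
\end{equation}
If we use the local inverse of $y(\cdot,\tau_0)$ as a coordinate on the target, this becomes
\begin{equation}\label{6.2}
Y(u+s,s)=f(Y(u,s),s),\qquad Y(u,0)=u.
\end{equation}
Differentiation in $s$ shows that $f(v,s)=v+s+O(s^2)$. Equations of this type always have formal solutions in powers of $s$, but these usually diverge. The next lemma says that convergence at one point spreads.

\begin{lemma}\label{L6.3}
Let $D\subset\bbC$ be a disk, and let $f(v,s)=v+s+O(s^2)$ be holomorphic near $D\times\{0\}$. A solution of \eqref{6.2} that is holomorphic near $(u_0,0)$ for one $u_0\in D$ continues holomorphically to a neighborhood of $D\times\{0\}$.
\end{lemma}

\begin{proof}
Fix $u_1\in D\setminus\{u_0\}$. Choose $b,s_0>0$ so that the closed $2b$-neighborhood of the segment $[u_0,u_1]$ lies in $D$, and so that $Y$ is holomorphic with $Y=u+O(s)$ on $B\times\{|s|<s_0\}$, where $B=\{|u-u_0|<b\}$. Let $\Omega$ be the $b/2$-neighborhood of the segment. Let $\Sigma$ be a narrow sector of $\{0<|s|<s_0\}$ about the direction of $u_1-u_0$. We decrease $s_0$ as needed.

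For $(u,s)\in\Omega\times\Sigma$, there is an integer $0\le n\le C/|s|$ with $u-ns\in B$. Writing $f_s=f(\cdot,s)$, define
\[
Y(u,s)=f_s^{\,n}\bigl(Y(u-ns,s)\bigr).
\]
The intermediate iterates stay within $O(|s|)$ of the segment from $u-ns$ to $u$, so they are defined. Since $B$ is convex, \eqref{6.2} shows that the result does not depend on $n$. Thus $Y$ is holomorphic and bounded on $\Omega\times\Sigma$.

Let $w:\Omega\to\bbD$ be a conformal map with $w(u_0)=0$, and write $Y=\sum a_n(s)w^n$. Each $a_n$ is holomorphic on $|s|<s_0$, where $|a_n|\le CM^n$ for some $M>1$. On $\Sigma$, we have $|a_n|\le C$. Slit the disk $|s|<s_0$ along the central ray of $\Sigma$. In the slit disk, the circle has harmonic measure $O(|s|^{1/2})$ at $s$. By the two constants theorem,
\[
|a_n(s)|\le CM^{Cn|s|^{1/2}}.
\]
So the series converges near $(w,0)$ for every $|w|<1$. This continues $Y$ along $[u_0,u_1]$, and $u_1$ was arbitrary.
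\end{proof}

Applying the lemma to a chain of disks, we conclude the following. \emph{If $\phi$ continues through ordinary points along a path starting at $u_0$, then $y$ continues holomorphically along the same path, for $\tau$ near $\tau_0$.}

\begin{proof}[Proof of Proposition \ref{P6.1}]
Let $H>0$ be the supremum of the heights $h$ for which $y$ continues meromorphically to a neighborhood of $\{0\le\Ima u\le h\}\times\{\tau_0\}$. Suppose that $H<\infty$. Then $\phi$ is holomorphic on $S=\{0\le\Ima u<H\}$. If $\phi$ has local degree $e$ at $u$ and $\omega$ has order $m$ at $\phi(u)$, then $\phi^*\omega=du$ gives $e(m+1)=1$. Thus $\phi$ avoids the zeros and poles of $\omega$, and it is a local isometry for the metric $|\omega|$. In this metric, the complement of the poles is complete. So $\phi$ extends continuously to the line $\Ima u=H$, with values that are not poles.

Fix $u_*$ on this line, and let $u_j=u_*+j\tau_0$. Modulo $1$, there are only $q$ such points. Near $u_j$, we have $u-u_j=\int_{\phi(u_j)}^{\phi(u)}\omega$. Hence there is an $r\in(0,H)$ so that $\phi$ continues, through ordinary points, along every path that starts in $S$ and stays in one of the punctured disks $0<|u-u_j|<r$. By Lemma \ref{L6.3}, so does $y$. It remains to rule out branching and other singularities at the center.

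Put $\delta=r/10$, and let $D_j^\pm$ be the disk of radius $2\delta$ about $u_j\pm r/2$. Its closure lies in the $j$th punctured disk. By compactness, there is a disk $\Delta$ about $\tau_0$ for which
\begin{enumerate}
\item[(i)] $y$ is meromorphic near $\{0\le\Ima u\le H-\delta/2\}\times\Delta$;
\item[(ii)] $y$ continues from $S$ to each of the sets $D_j^\pm\times\Delta$;
\item[(iii)] for $\tau\in\Delta$, $y$ continues from $u_*-i\delta$ once around the circle $|u-u_*|=\delta$.
\end{enumerate}

Choose $N$ so large that $\tau_1=\tau_0+r/(2N)$ lies in $\Delta$ and $Jr/(2N)<\delta/4$. Let $\Sigma\subset\Delta$ be a sufficiently small disk about $\tau_1$. If $\tau\in\Sigma$, $|u-u_*|<3\delta/2$ and $N\le|j|\le N+J$, then $u+j\tau$ lies in $D_j^+$ or $D_j^-$, according to the sign of $j$.

Now \eqref{5.1} expresses $y(u,\tau)$ as a rational function of exactly these values $y(u+j\tau,\tau)$, with coefficients meromorphic near $\tau_1$. By (ii), this expression is meromorphic on $\{|u-u_*|<3\delta/2\}\times\Sigma$. By (i) and the identity theorem, it agrees with $y$ near $(u_*-i\delta,\tau_1)$. So the continuation in (iii) returns to its initial value for $\tau\in\Sigma$, and therefore for all $\tau\in\Delta$. Theorem \ref{T2.2} now extends $y$ to a neighborhood of $(u_*,\tau_0)$.

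Since $u_*$ was arbitrary and $y$ is periodic, this contradicts the definition of $H$. The lower half plane is treated in the same way, which proves the first assertion.

We now have a local isometry $\phi$ from $\bbC$ to the complement in $X$ of the zeros and poles of $\omega$. Since $\bbC$ is complete, $\phi$ is a covering map. Its deck transformations preserve $du$, so they form a discrete group $\Lambda$ of translations, and $\Lambda\supset\bbZ$. This gives the second assertion.
\end{proof}

\section{The Return of the Elliptic Functions}\label{s7}

Proposition \ref{P6.1} concerns one rational $\tau_0$ at a time, and it gives no bound on degrees as $q$ grows. To get such a bound, we show that its conclusion persists at nearby parameters.

\begin{proposition}\label{P7.1}
For all $\tau$ near a regular $\tau_0$, the function $y(\cdot,\tau)$ is elliptic or is a rational function of $e^{2\pi iu}$.
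\end{proposition}

\begin{proof}
\emph{Case 1: $\Lambda$ is a lattice.} Take a nonreal $\lambda\in\Lambda$. Since $\phi(u+\lambda)=\phi(u)$, both $y(u,\tau)$ and $y(u+\lambda,\tau)$ solve the same equation \eqref{6.1} near a generic $u_0$, and they agree at $s=0$. Define $\chi(u,s)=u+O(s)$ by $y(u+\lambda,\tau)=y(\chi(u,s),\tau)$. Then
\[
\chi(u+s,s)=\chi(u,s)+s.
\]
Write $\chi=u+\sum_{j\ge1}s^j\chi_j(u)$. If $\chi_j$ were the first nonconstant coefficient, the terms of order $s^{j+1}$ would give $\chi_j'=0$. So $\chi=u+c(s)$. For $\tau$ near $\tau_0$, the function $y(\cdot,\tau)$ is meromorphic on $|\Ima u|<3|\lambda|$ and has the periods $1$ and $\lambda-c(s)$. It is therefore elliptic.

\emph{Case 2: $\Lambda$ is cyclic.} We show that $y(\cdot,\tau)$ is meromorphic at $e^{2\pi iu}=0$. The other end is similar. Let $x_\infty\in X$ be the end in question. It is fixed by translation, so $(y_0,y_1)$ and $(y_1,y_2)$ send it to the same point $b$ of the fiber $Z_{\tau_0}$. Moreover, $y_0$ and $y_1$ have the same local degree at $x_\infty$. So the two projections $Z_{\tau_0}\to\bbP^1$ have the same local degree, $e$, at $b$.

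In suitable local coordinates, the fiber product of these projections is $\zeta^e=\tilde\zeta^e$, and each of its branches is the graph of a local biholomorphism. Hence both projections $Z'_{\tau_0}\to Z_{\tau_0}$ are unramified at the image of $x_\infty$. It follows that, in a fiber coordinate $\zeta$ on $Z$ centered at $b$, the shift is a holomorphic family of local biholomorphisms. Let $F_s$ be its $q$th iterate. Then $F_s(\zeta)$ is holomorphic near $(0,0)$, and $F_0$ is the identity.

Let $\zeta(u,\tau)$ be the coordinate of the point $(y_0,y_1)$. For a large generic $h$, it is holomorphic near $\{\Ima u=h\}\times\{\tau_0\}$, and
\[
\zeta(u+s,\tau)=F_s(\zeta(u,\tau)).
\]
There is a unique formal vector field $V=\sum s^jV_j(\zeta)\,\partial_\zeta$ with $F_s=\exp(sV)$. It is obtained from the series for the logarithm of the operator of composition with $F_s$, so all the $V_j$ are holomorphic in one fixed disk. Wherever $\partial_u\zeta\ne0$, the image of $\partial_u$ is a convergent vector field whose time $s$ map is $F_s$. By uniqueness, its Taylor series in $s$ is $V$.

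In particular, $\partial_u\zeta=V_0(\zeta)$ at $s=0$. Since $\zeta(u,\tau_0)$ is holomorphic in $e^{2\pi iu}$ and vanishes at the end, $V_0$ has a simple zero at $0$. We may choose $\zeta$ so that $V_0=\kappa\zeta$, and we take $h$ large enough for this coordinate. Then $\zeta(u,\tau_0)=Ce^{\kappa u}$ maps the line $\Ima u=h$ onto a circle about $0$. For small $s$, the series $V$ converges uniformly near this circle. By the maximum principle, it converges on a slightly larger disk.

Thus $V(\cdot,s)$ is a holomorphic vector field close to $\kappa\zeta\,\partial_\zeta$, and it is linearized by a univalent map $L_s$ close to the identity. So $L_s(\zeta(u,\tau))=C(s)e^{\kappa(s)u}$, and periodicity in $u$ forces $\kappa(s)=\kappa$. The formula $\zeta=L_s^{-1}(C(s)e^{\kappa u})$ continues $\zeta$ holomorphically to $\Ima u\ge h$ and to $e^{2\pi iu}=0$. Since $y$ is a meromorphic function on $Z$, we are done.
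\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(b)$\Rightarrow$(a). Let $T$ have Jacobi form, and suppose that $T^q(z_0)=z_0$. Then $\gamma^q$ fixes $\beta(z_0)$. This makes $\gamma^q$ the identity, except perhaps when $E=\bbP^1$ and $\beta(z_0)$ is $0$ or $\infty$. In that case, comparing leading terms in \eqref{3.1} shows that $\lambda^q$ is a power of the positive derivative of $T^q$ at $z_0$, so again $\lambda^q=1$. Thus $\beta\circ T^q=\beta$. Since $\beta$ is finite to one, all orbits of $T^q$ are finite. An orientation preserving circle homeomorphism with a fixed point and finite orbits is the identity.

(a)$\Rightarrow$(b). There is an interval on which the porism holds and $\rho$ is not constant. So Propositions \ref{P5.1} and \ref{P7.1} apply. Choose a real $\tau$ near a regular $\tau_0$, outside the countably many values that the specialization principle excludes for the fields $\kk(y_{-n},\dots,y_n)$, $n\ge0$. At this $\tau$, all the $y_j=y(\cdot+j\tau,\tau)$ lie in a single function field of genus at most one. Hence the fields $\kk(y_{-n},\dots,y_n)$ have genus at most one and have bounded degree over $\kk(y)$.

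It follows that $L=\kk(y_j:j\in\bbZ)$ is the function field of a curve of genus at most one, and that $\sigma$ is an automorphism of this curve. Also, $z$ is algebraic over $L$. We specialize the fields $L$, $\kk(z)$ and $L(z)$. For all $t\in I$ outside a discrete set, we get a curve $E_t$ of genus at most one, an automorphism $\gamma_t$ and a nonconstant map $\beta_t$ obeying \eqref{3.1} and (ii), with $m$ independent of $t$.

It remains to check (i). The $t$ with $\rho(t)$ irrational are dense. Otherwise, by (a), some $T_t^q$ would be the identity on an interval, and so on $I$, making $\rho$ constant. For such a $t$, $T_t$ has a recurrent nonperiodic orbit. Since $\beta_t$ is finite to one, so does $\gamma_t$.

In genus one, an automorphism that is not a translation has finite order. So $\sigma$ fixes the holomorphic differential, and every $\gamma_t$ is a translation. In genus zero, $\gamma_t$ is conjugate to an irrational rotation for a dense set of $t$. The trace of $\sigma$ on the space of global vector fields is an element of $\kk$, and it equals $1+\lambda+\lambda^{-1}$, where $\lambda$ is the multiplier of $\gamma_t$ at a fixed point. This trace lies in $[-1,3)$ on a dense set, and therefore outside a discrete set. For those $t$, $\gamma_t$ is conjugate to a rotation.
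\end{proof}

\section{The Numerical Range}\label{s8}

In this section, we prove Theorem \ref{T2}. One direction is Theorem \ref{TA}. For the other, we translate $A$ so that $z_*=0$ and assume the porism for $R\in I_0$. Let $I=(R_0,\infty)$, where $R_0=\max\{|\zeta|:\zeta\in N(A)\}$. We rescale the circle of radius $R$ to $\partial\bbD$, write $T_R$ for the Poncelet map, and measure angles in radians. Let $h(\psi)$ be the support function of $N(A)$, that is, the largest eigenvalue of $\Rea(e^{-i\psi}A)$.

\begin{lemma}\label{L8.1}
The rotation number is strictly increasing on $I_0$, the function $h$ is real analytic, and $\{T_R\}_{R\in I}$ is an analytic family.
\end{lemma}

\begin{proof}
We may view $T_R$ as acting on support lines. As $R$ grows, the forward vertex on a given support line recedes from $N(A)$, and the second support line through that vertex turns strictly forward. So in this picture, the maps increase strictly with $R$. By the porism and the facts in Section \ref{s2}, $\rho$ is strictly increasing on $I_0$. In particular, $T=T_R$ has finite order, $q$, for some $R\in I_0$.

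By Rellich's theorem \cite{Kato}, the eigenvalues of $\Rea(e^{-i\psi}A)$ can be labeled by real analytic functions $h_j$ on $\bbR$, with analytic eigenvectors. The first order perturbation formula gives $e^{i\psi}(h_j+ih_j')\in N(A)$. Thus $h_j^2+(h_j')^2<R^2$, and the two maps
\[
\theta_j^\pm(\psi)=\psi\pm\arccos(h_j(\psi)/R)
\]
are increasing analytic diffeomorphisms of $\bbR$. Put $T^{(j)}=\theta_j^+\circ(\theta_j^-)^{-1}$. The chord from $\theta$ to $T^{(j)}(\theta)$ meets $N(A)$, and the supporting chord is one of these chords. So $T=\min_jT^{(j)}$.

Suppose that $T$ is not analytic at $\theta_0$. At each of the $q$ points of the orbit of $\theta_0$, take a branch $T^{(j)}$ that agrees with $T$ just to the left, and let $\Phi$ be the composition of these branches. Then $\Phi=T^q$ just to the left of $\theta_0$. Both maps are analytic, since $T^q$ is a translation, so they also agree to the right. But there, the first branch is strictly larger than $T$ and the others are at least $T$. Thus $\Phi>T^q$, a contradiction.

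So $T$ is analytic, and it equals a single $T^{(j)}$ on all of $\bbR$. Then $h=h_j$, which proves the remaining claims.
\end{proof}

The family is algebraic. The line through $z,w\in\partial\bbD$ is $\zeta+zw\bar\zeta=z+w$, so $P(z,T_R(z);R)=0$, where
\[
P(z,w;R)=\det\bigl(R^{-1}(A+zwA^*)-z-w\bigr).
\]
Conversely, suppose that $|z|=1$ and $P(z,w;R)=0$. Pairing with a unit null vector gives $\zeta+zw\bar\zeta=z+w$ for some $\zeta\in R^{-1}N(A)$. Thus
\begin{equation}\label{8.1}
w=\frac{\zeta-z}{1-\bar\zeta z}\in\partial\bbD,
\end{equation}
and the chord from $z$ to $w$ meets $R^{-1}N(A)$. The leading coefficient of $P$ in $w$ is $\det(R^{-1}zA^*-1)\ne0$. So \emph{all} the branches of the correspondence are on the circle, and $T_R$ is the one that takes the shortest counterclockwise step. This extremal property is what rules out the examples of Section \ref{s3}.

\begin{lemma}\label{L8.2}
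The vertex itself, $y=z$, obeys \eqref{5.1} with $J=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\kk(z_0,\dots,z_m)=\kk(z_0,z_m)$ for every $m$. Suppose not. By specialization, for arbitrarily large $R$ and generic $z_0\in\partial\bbD$, there is a chain $z'_0,\dots,z'_m$, different from $z_0,\dots,z_m$ but with the same endpoints, with $P(z'_j,z'_{j+1};R)=0$. By \eqref{8.1}, it lies on $\partial\bbD$.

Lift both chains to $\bbR$, from the same initial point and with steps in $(0,2\pi)$. Each step is $\pi+O(1/R)$. So for large $R$, the lifted endpoints, which differ by a multiple of $2\pi$, are equal. But $T_R$ is strictly increasing and takes the shortest step. Once the second chain leaves the first, it stays strictly ahead. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $h^2$ is constant, then $N(A)$ is a disk, so suppose that it is not. The support lines $(a:b:c)=(\cos\psi:\sin\psi:h(\psi))$ form an analytic curve. They therefore lie on a single irreducible component, $\{f=0\}$, of Kippenhahn's curve \cite{Kip}
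\[
\det(c-a\Rea A-b\Ima A)=0.
\]
We may take $f$ to be real and monic in $c$. Let $\Gamma$ be the normalization of this component. Both $h^2=c^2/(a^2+b^2)$ and $e^{2i\psi}=(a+ib)/(a-ib)$ are meromorphic functions on $\Gamma$. For all but finitely many $R$, the function
\[
g_R=(h^2-R^2)e^{2i\psi}
\]
has a simple zero on $\Gamma$.

Apply Proposition \ref{P6.1} with $y=z$ and with a regular $\tau_0$ for which $g_R$ has such a zero. We get a curve $X$ of genus at most one on which $z_0$ and $z_1$ are meromorphic. The chord through these two vertices defines a nonconstant holomorphic map $X\to\Gamma$, with $e^{2i\psi}=z_0z_1$ and $h=R(z_0+z_1)/(2e^{i\psi})$. The pullback of $g_R$ is thus
\[
\tfrac14R^2(z_0-z_1)^2,
\]
a square. So the map is ramified. By the Riemann--Hurwitz formula, $\Gamma$ has genus zero.

The real points of $\Gamma$ then form a single circle. Since $N(A)$ has interior, the support lines give a continuous injection of $\bbR/2\pi\bbZ$ into this circle, which must be onto. For generic real $(a,b)$, the equation $f(a,b,c)=0$ has $\deg f$ distinct roots. They are real, being eigenvalues of a Hermitian matrix. They give smooth real points of the curve, and hence support lines. There are exactly two support lines in each direction, so $\deg f=2$. Thus $\partial N(A)$ is the dual of a smooth conic. Being bounded, it is an ellipse.
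\end{proof}

\section{Two Questions}\label{s9}

Our proofs use the porism at all rational rotation numbers in an interval. One can ask whether a single, sufficiently long, period is enough. Is there, for each $d$, an $m$ so that every algebraic oval of class at most $d$ whose Poncelet map in $\partial\bbD$ has finite order has Jacobi form of degree at most $m$? Theorem \ref{TC} is consistent with this, since its curves have Jacobi form with $\beta$ a Blaschke product, but we have not been able to prove it.

Second, Theorem \ref{T2} makes sense for any convex body, and so for the numerical range of any bounded operator. Theorem \ref{T3} still applies if the boundary is analytic with positive curvature, but Sections \ref{s5} and \ref{s6} depend on algebraicity. We do not know whether the ellipses remain the only examples.

\end{document}
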